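# Knapsack in iterated wreath products and a separation of the intersection knapsack problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergsträßer, Ganardi and Zetzsche determined when the knapsack problem is decidable for a wreath product $G\wr H$ with $H$ infinite. Their criterion uses one problem about $H$ when $G$ is abelian and another when it is not, and they asked whether these two problems can differ.

We extend the characterization to iterated wreath products with any number of factors and any bracketing, provided that some factor other than the first is infinite. We also answer their question: there is a finitely presented torsion-free group $H$ such that knapsack for $G\wr H$ is decidable exactly when $G$ is abelian. There is also a solvable group $H$ with this property.

## 1 Introduction

**The knapsack problem.** Given elements $g_1,\dots,g_n,g$ of a finitely generated group $G$, the problem $\mathsf{KP}(G)$ of Myasnikov, Nikolaev and Ushakov [MNU] asks for natural numbers $x_i$ with $g_1^{x_1}\cdots g_n^{x_n}=g$. Allowing systems of such equations with repeated variables gives the problem $\mathsf{ExpEq}(G)$. Both are decidable if $G$ is *knapsack-semilinear*, meaning that all solution sets are effectively semilinear. Right-angled Artin groups have this property [LZ]. In general the problems differ, for instance in the discrete Heisenberg group [KLZ].

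**Wreath products.** Ganardi, König, Lohrey and Zetzsche [GKLZ] proved that wreath products preserve knapsack-semilinearity. Complexity bounds for iterated wreath products of free abelian groups were obtained in [FGLZ]. To treat arbitrary factors, Bergsträßer, Ganardi and Zetzsche introduced the intersection knapsack problem $\mathsf{KP}^\pm$ and its positive version $\mathsf{KP}^+$, and proved the following.

**Theorem 1.1** ([BGZ, Theorem 3.1]). *Let $G\neq1$ and let $H$ be infinite. Put $\varepsilon=+$ if $G$ is abelian and $\varepsilon=\pm$ otherwise. Then $\mathsf{KP}(G\wr H)$ is decidable if and only if $\mathsf{ExpEq}(G)$ and $\mathsf{KP}^\varepsilon(H)$ are.*

This theorem cannot be iterated, since it does not say when $\mathsf{ExpEq}$, $\mathsf{KP}^+$ or $\mathsf{KP}^\pm$ is decidable for a wreath product. It also leaves open whether the case distinction is needed: [BGZ, Section 7] asks for a group with decidable $\mathsf{KP}^+$ and undecidable $\mathsf{KP}^\pm$.

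**Contribution.** We settle both points. We characterize the decidability of all three problems for wreath products, using one further problem that combines repeated variables with disjointness constraints. The resulting family of problems is closed under taking wreath products. This yields a criterion for all iterated wreath products, of which Theorem 1.1 is the case of two factors.

We then separate $\mathsf{KP}^+$ from $\mathsf{KP}^\pm$ by a finitely presented group and by a solvable group. A different separation in finitely presented groups, between exponential equations in one and in two unknowns, is due to Bogopolski and Ivanov [BI].

**Applications.** The result of [BGZ] on the groups $F/[N,N]$ extends to all terms of the derived series of $N$. We also determine which of the groups $G\wr\mathsf{BS}(1,q)$, proposed there as candidates, separate the two problems.

**Ingredients.** As in [GKLZ, FGLZ, BGZ], we cut walks into pieces that are pairwise equal or disjoint. The main new step is to handle disjointness constraints in the wreath product itself. They quantify universally over exponents, and we show that boundedly many exponents suffice. For the necessity of our conditions we use Theorem 1.1.

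For the separation we build groups in which an equation can say that a vector avoids the moment curve, but cannot say that it lies on it. Avoidance is a generic condition, and this makes equations decidable. Inequations define squaring. To obtain a finite presentation we encode a counter system by HNN extensions, in the tradition of Aanderaa and Cohen [AC], and refine an argument of Figelius and Lohrey [FL].

## 2 Preliminaries

Groups given as input to our problems are finitely generated. All the problems below remain decidable in finitely generated subgroups.

**Presburger arithmetic.** A set or function is *Presburger* if it is first-order definable from addition and order. All such definitions will be effective. Presburger subsets of $\mathbb N^n$ are effectively finite unions of linear sets $x_0+\mathbb Nu_1+\dots+\mathbb Nu_s$ [GS]. Presburger functions are piecewise affine, with rational coefficients and finitely many Presburger pieces.

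**Wreath products.** We write $u\in G\wr H$ as $(\tau(u),\sigma(u))$, where $\sigma(u)\in H$ and $\tau(u)$ lies in the group $G^{(H)}$ of finitely supported maps $H\to G$. Thus $\sigma$ is a homomorphism and
$$\tau(uv)(p)=\tau(u)(p)\,\tau(v)(\sigma(u)^{-1}p).$$
We put $\operatorname{supp}(u)=\operatorname{supp}(\tau(u))$ and identify $G$ with the maps supported at $1$.

Elements $g,h$ of infinite order are *commensurable* if $\langle g\rangle\cap\langle h\rangle\ne1$. If $\mathsf{KP}(G)$ is decidable, we can compute orders in $G$, decide membership in cyclic subgroups, and compute the lattice
$$\Lambda(g,h)=\{(i,j)\in\mathbb Z^2: g^i=h^j\}.$$
Indeed, knapsack instances determine its rank, and a search then finds generators. If $\mathsf{KP}(H)$ is decidable too, we can compute $\tau(u)$ and the order of $u$ for $u\in G\wr H$.

**Knapsack problems.** An *exponent expression* is a product of constants and powers $g^x$, with variables ranging over $\mathbb N$. It is a *knapsack expression* if no variable repeats. The set
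$$\operatorname{seg}(u,g,x)=\{ug^i:0\le i\le x\}$$
is a *segment* with *base* $g$ and *ends* $u$ and $ug^x$. After a prefix with value $u$, a power $g^x$ visits this segment, and a constant $g$ visits $u$ and $ug$.

An instance of $\mathsf{KP}^\pm(G)$ asks for a solution of a knapsack equation $E=1$ under two kinds of constraints. *Loop constraints* say that two prefixes of $E$ are equal. *Disjointness constraints* say that two factors of $E$ visit disjoint sets. In $\mathsf{KP}^+(G)$ only loop constraints occur.

An *exponent formula* over $G$ is built with $\wedge,\vee,\exists$ from Presburger formulas, equations $E=F$, and *disjointness atoms*
$$\operatorname{seg}(E,g,y)\cap\operatorname{seg}(F,h,z)=\emptyset,$$
where $E,F$ are exponent expressions. Taking $g=h=1$ gives the inequation $E\neq F$. A formula is *positive* if it has no disjointness atoms.

For signs $\varepsilon_i\in\{+,\pm\}$, let $\mathsf{ExpEq}(G_1^{\varepsilon_1},\dots,G_k^{\varepsilon_k})$ be the satisfiability problem for such formulas with atoms over any of the $G_i$. Variables may be shared between the groups, and disjointness atoms over $G_i$ are allowed only if $\varepsilon_i=\pm$. For a single group we write $\mathsf{ExpEq}^\varepsilon(G)$.

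**Tree formulas.** Take a finite rooted tree whose edges are labelled by constants and powers, with no variable on two edges. A node denotes the product of the labels leading to it. An edge $g^x$ leaving $u$ denotes $\operatorname{seg}(u,g,x)$. A *tree formula* is a combination, by $\wedge$ and $\vee$, of equations between nodes and disjointness atoms between such edges.

We add edges freely and regard their variables as existentially quantified. For example, $v\in ug^{\mathbb N}$ is expressed by a new edge at $u$ whose end is equated with $v$. Points are segments with base $1$. We use five simple facts.

**(T1)** $\mathsf{KP}^\varepsilon(G)$ is decidable if and only if satisfiability of tree formulas is, where the formulas are positive if $\varepsilon=+$ (compare [BGZ, Theorem 3.2]). An instance is a tree formula on a path. Conversely, pass to disjunctive normal form and traverse the tree depth first. Return along each edge $g^x$ by $(g^{-1})^{x'}$, with a loop constraint.

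**(T2)** An exponent formula is a disjunction of existentially quantified conjunctions, each consisting of a Presburger formula and one tree formula per group. To see this, give each expression its own branch with fresh variables.

**(T3) Cleaning.** Call $g$ *clean* if it is trivial or has infinite order. In a wreath product we require this of both $g$ and $\sigma(g)$. For an edge $g^x$, choose $m\ge1$ with $g^m$ clean. Distinguish the cases $x=c$ with $c<m$ and $x=mx'+r$ with $m\le r<2m$, and substitute, also in any accompanying Presburger formula. The old segment becomes a union of at most $m$ segments with base $1$ or $g^m$, whose ends differ from the old ends by constants. A segment with a clean base is determined by its ends, so these segments can be added to the tree. Hence we may assume that all bases are clean.

**(T4) Splitting.** If $g$ has infinite order and $m\ne0$, then $\operatorname{seg}(u,g,x)$ is a disjoint union of at most $|m|$ segments with base $g^m$. Their ends differ from $u$ or $ug^x$ by constants that depend only on $\min(x,|m|)$ and $x\bmod m$. These cases can be distinguished by equations between nodes.

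**(T5)** Over a knapsack-semilinear group all atoms are Presburger. By (T3), the same holds over a torsion group with decidable word problem. If $t$ has infinite order, every Presburger formula can be written with $\wedge,\vee,\exists$ and equations $t^xt^y=t^z$, $t^x=t$. Hence $\mathsf{ExpEq}^+(G)$ is decidable if and only if $\mathsf{ExpEq}(G)$ is.

## 3 Main results

Let $W$ be an iterated wreath product of non-trivial groups $G_1,\dots,G_n$, in this order and with any bracketing. There is a unique way to write
$$W=W_1\wr\bigl(W_2\wr(\cdots\wr(W_k\wr G_n))\bigr),$$
where each *block* $W_i$ is a factor or an iterated wreath product of factors. Put $\varepsilon_j=\pm$ if $G_j$ lies inside $B$ for some subproduct $A\wr B$ of $W$ with $A$ non-abelian. Put $\varepsilon_j=+$ otherwise.

**Theorem 3.1.** *Suppose that one of $G_2,\dots,G_n$ is infinite. Then $\mathsf{KP}(W)$ is decidable if and only if*

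1. *$\mathsf{KP}^{\varepsilon_n}(G_n)$ is decidable, and*
2. *$\mathsf{ExpEq}(G_p^{\varepsilon_p},\dots,G_q^{\varepsilon_q})$ is decidable for each block, where $G_p,\dots,G_q$ are the factors of that block.*

If $G_2,\dots,G_n$ are all finite, then $W$ is a finite extension of a direct power of $G_1$. This is the case that Theorem 1.1 also excludes.

Theorem 3.1 rests on the following transfer theorem, which needs no infinite factor.

**Theorem 3.2.** *Let $G,H\neq1$ and $\delta\in\{+,\pm\}$. Put $\delta'=+$ if $\delta=+$ and $G$ is abelian, and $\delta'=\pm$ otherwise.*

1. *$\mathsf{KP}^\delta(G\wr H)$ is decidable if and only if $\mathsf{ExpEq}^\delta(G)$ and $\mathsf{KP}^{\delta'}(H)$ are.*
2. *For every list $\mathcal L$ of signed groups, $\mathsf{ExpEq}(\mathcal L,(G\wr H)^\delta)$ is decidable if and only if $\mathsf{ExpEq}(\mathcal L,G^\delta,H^{\delta'})$ is.*

**The signs are needed.** The next theorem answers the question of [BGZ].

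**Theorem 3.3.** *There is a finitely presented torsion-free group $H$ for which $\mathsf{ExpEq}(H)$ and $\mathsf{KP}^+(H)$ are decidable and $\mathsf{KP}^\pm(H)$ is undecidable. There is also a finitely generated solvable group of derived length at most $3$ with these three properties. For either group, and for every finitely generated $G$, the problem $\mathsf{KP}(G\wr H)$ is decidable if and only if $G$ is abelian.*

**The blocks are needed.** Condition 2 of Theorem 3.1 cannot be split into conditions on single factors.

**Proposition 3.4.** *There are solvable groups $G_1,G_2$ such that knapsack is decidable for $(G_1\wr\mathbb Z)\wr\mathbb Z$ and $(\mathbb Z\wr G_2)\wr\mathbb Z$, but not for $(G_1\wr G_2)\wr\mathbb Z$.*

**Applications.** The first corollary strengthens [BGZ, Corollary 3.6], which gives decidability of $\mathsf{KP}(F/[N,N])$.

**Corollary 3.5.** *Let $F$ be free of finite rank and $N\trianglelefteq F$. If $\mathsf{KP}^+(F/N)$ is decidable, then so is $\mathsf{KP}^+(F/N^{(k)})$ for every term $N^{(k)}$ of the derived series of $N$.*

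**Corollary 3.6.** *For $q\geq1$, the problem $\mathsf{KP}^\delta(G\wr\mathsf{BS}(1,q))$ is decidable if and only if $\mathsf{ExpEq}^\delta(G)$ is. In particular, $G\wr\mathsf{BS}(1,q)$ separates $\mathsf{KP}^+$ from $\mathsf{KP}^\pm$ when $G$ is one of the groups of Theorem 3.3.*

## 4 From wreath products to their factors

In this section $\mathsf{KP}(G)$ and $\mathsf{KP}(H)$ are decidable.

**Proposition 4.1.** *Given a tree formula $\Phi$ over $G\wr H$ with clean bases, one can compute an equivalent finite disjunction of formulas $\exists\bar z\,(\Phi_G\wedge\Phi_H)$. Here $\Phi_G$ is an exponent formula over $G$, $\Phi_H$ is a tree formula over $H$, and the two share no variables. If $\Phi$ is positive, so is every $\Phi_G$. If moreover $G$ is abelian, so is every $\Phi_H$.*

An edge $g^x$ and its variable are *stacking* if $\sigma(g)=1$, and *moving* otherwise. Applying $\sigma$ to the labels gives a tree over $H$, in which stacking edges become the constant $1$. An *$H$-atom* is an atom over an extension of this tree.

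**Describing the labels.** We write $\gamma|_S$ for the map with value $\gamma$ on $S$ and $1$ elsewhere. The next lemma is a form of the decomposition into rays used in [GKLZ, BGZ].

**Lemma 4.2.** *For each node $u$ one can compute a factorization $\tau(u)=\prod_\alpha\gamma_\alpha|_{S_\alpha}$. Each $S_\alpha$ is a segment in $H$ with a clean base, specified by equational $H$-atoms. Each $\gamma_\alpha$ is a constant of $G$ or a power over $G$ with a stacking variable.*

*Proof.* Consider an edge leaving $u$. A constant $g$ contributes $\tau(g)(s)$ at the point $\sigma(u)s$ for each $s\in\operatorname{supp}(g)$. A stacking power $g^x$ contributes $\tau(g)(s)^x$ at these points.

For a moving power, write $g^x=g^{x+1}g^{-1}$ and $t=\sigma(g)$. We have $\tau(g^{x+1})(p)=\prod_{k=0}^x\tau(g)(t^{-k}p)$. Order $\operatorname{supp}(g)$ so that $t^es$ precedes $s$ whenever $e>0$. Then $g^{x+1}$ contributes, in this order, the values $\tau(g)(s)$ on the sets $\{\sigma(u)t^ks:0\le k\le x\}$. Such a set is the segment with base $s^{-1}ts$ from $\sigma(u)s$ to $\sigma(ug^x)s$. ∎

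**Cells.** We next cut segments into equal or disjoint pieces, following [BGZ, Section 4].

**Lemma 4.3.** *Let $\mathcal S$ be a finite set of edges with clean bases in a tree over $H$. One can compute finitely many tree formulas $\Delta=\Delta^+\wedge\Delta^-$ such that every valuation extends to a solution of one of them. Each $\Delta$ names finitely many segments, called cells, and assigns some of them to each $S\in\mathcal S$, so that:*

- *$\Delta^+$ is positive and implies that each $S$ is the disjoint union of its cells;*
- *the base of a cell of $S$ is a power of the base of $S$;*
- *$\Delta^-$ says that the cells are pairwise disjoint.*

*Proof.* For each commensurability class of non-trivial bases, choose a common non-trivial power of its members and split by (T4). This gives, say, $N$ segments whose non-trivial bases are equal or non-commensurable. Two of them meet in at most one point, unless they have the same base, in which case they meet in an interval of both.

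Fix a valuation. The *type* of a point is the set of these $N$ segments containing it. Cut each segment into maximal runs of constant type. There are at most $2N+1$ runs per segment.

Suppose that runs of two segments share a point. They have the same type, so both runs lie in both segments. If the bases agree, maximality shows that the runs coincide. Otherwise both consist of that one point. So runs are equal or disjoint.

Now enumerate the cases in (T4), the numbers of runs, which runs are single points, and which runs coincide. Single points get base $1$. A segment with base $d$ is traced by a path of new edges, one for each run, joined by the constant $d$. The formula $\Delta^+$ equates the end of this path with the end of the segment, and equates the ends of coinciding runs. The cells are the classes of coinciding runs. ∎

**Lemma 4.4.** *A disjointness atom over a direct power $G^r$ is equivalent to an exponent formula over $G$.*

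*Proof.* The atom says that a system $u_\ell g_\ell^i=v_\ell h_\ell^j$ ($1\le\ell\le r$) has no solution in the box $[0,y]\times[0,z]$. If $(i_\ell,j_\ell)$ solves the $\ell$-th equation, then the solution set of that equation is $(i_\ell,j_\ell)+\Lambda(g_\ell,h_\ell)$.

So the atom holds in exactly two situations. In the first, a single equation has no solution in the box; this is a disjointness atom over $G$. In the second, there exist solutions $(i_\ell,j_\ell)$ of the single equations whose cosets have no common point in the box; this last condition is Presburger. ∎

**Proof of Proposition 4.1.** *Step 1: removing moving edges from disjointness atoms.* Consider an atom between $\operatorname{seg}(u,g,y)$ and $\operatorname{seg}(v,h,z)$, with $g$ moving. If $h$ is moving and $\sigma(g),\sigma(h)$ are commensurable, we may assume $\sigma(g)=\sigma(h)$ by (T4).

The atom holds if the $\sigma$-images of the two segments are disjoint, which is an $H$-atom. We add a second disjunct for the case that the images meet.

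Suppose first that $h$ is stacking or that $\sigma(g),\sigma(h)$ are not commensurable. The images then share exactly one point, and it has exactly one preimage on each moving segment. Specify these preimages by new nodes and $H$-atoms, and replace each moving segment by that single point.

Now suppose $\sigma(g)=\sigma(h)=t$. The images meet in an interval. It starts where one image starts and ends where one image ends, so new nodes and $H$-atoms specify the parts of the two segments lying over it. Passing to these parts, we may assume $\sigma(u)=\sigma(v)$ and $y=z$. The atom now says
$$ug^k\ne vh^k\quad\text{for all }k\le y. \tag{1}$$

If $g=h$, this is just $u\neq v$. Otherwise $d=gh^{-1}$ is a non-trivial element of $G^{(H)}$. Choose $s\in H$ with $ts\in\operatorname{supp}(d)$ and $t^js\notin\operatorname{supp}(d)$ for all $j\ge2$. The maps $f_k=g^kh^{-k}$ satisfy $f_0=1$ and
$$f_{k+1}=(g^kdg^{-k})f_k,$$
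where the first factor has support $t^k\operatorname{supp}(d)$. By induction,
$$f_k(t^js)=1\ \text{ for } j>k,\qquad f_k(t^ks)\neq1\ \text{ for }k\ge1.$$

Let $R$ be the segment $\{\sigma(u)t^js:0\le j\le y\}$. If $ug^k=vh^k$ with $k\le y$, then $u^{-1}v=f_k$. Hence $\sigma(u)t^ks$ is the first point of $R$, or the last point of $R$ at which $\tau(u)$ and $\tau(v)$ differ.

Apply Lemma 4.3 to $R$ together with the segments that Lemma 4.2 gives for $u$ and $v$. Under each $\Delta$, the maps $\tau(u)$ and $\tau(v)$ are constant on every cell, and the cells of $R$ are arithmetic progressions in $R$. So $\sigma(u)t^ks$ is an end of a cell of $R$. Therefore (1) is equivalent to
$$\bigvee_\Delta\Bigl(\Delta\wedge\bigwedge_e u_e\ne v_e\Bigr).$$
Here $e$ runs over the ends of the cells of $R$, and $u_e\in ug^{\mathbb N}$, $v_e\in vh^{\mathbb N}$ are new nodes specified by $\sigma(u_e)s=e=\sigma(v_e)s$.

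*Step 2: evaluating on cells.* Apart from $H$-atoms, only equations and disjointness atoms between stacking edges remain. Apply Lemma 4.2 to all nodes of the enlarged tree over $G\wr H$, and Lemma 4.3 to all resulting segments. Fix one $\Delta$, with $r$ cells.

Under $\Delta$, the map $\tau(u)$ is trivial outside the cells. Its value on a cell $C$ is the ordered product $u_C$ of those $\gamma_\alpha$ for which $C$ is a cell of $S_\alpha$. Hence $u=v$ is equivalent to
$$\sigma(u)=\sigma(v)\ \wedge\ \bigwedge_C u_C=v_C. \tag{2}$$

For a stacking edge $g^y$ at $u$, the value of $\tau(ug^i)$ on $C$ is $u_Cg_C^i$ for a constant $g_C$. So stacking edges $g^y$ at $u$ and $h^z$ at $v$ are disjoint if and only if $\sigma(u)\neq\sigma(v)$, or the segments
$$\operatorname{seg}((u_C)_C,(g_C)_C,y)\quad\text{and}\quad\operatorname{seg}((v_C)_C,(h_C)_C,z)$$
are disjoint in $G^r$. Lemma 4.4 turns the latter into a formula over $G$.

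Make these replacements, conjoin $\Delta$, take the disjunction over all $\Delta$, and pass to disjunctive normal form. Stacking variables occur only in the formulas over $G$, and moving variables only in the $H$-atoms. This gives the required form.

If $\Phi$ is positive, Step 1 is void and $\Delta^-$ is the only source of disjointness atoms. If in addition $G$ is abelian, $\Delta^+$ alone implies $\tau(u)=\prod_Cu_C|_C$. Then (2) implies $u=v$ even when cells overlap, and we may delete $\Delta^-$. ∎

## 5 From the factors to wreath products

**Sharing variables.** Loop constraints in a direct square can simulate repeated variables.

**Lemma 5.1.** *If $\mathsf{KP}^\varepsilon(G\times G)$ is decidable, so is $\mathsf{ExpEq}^\varepsilon(G)$.*

*Proof.* By (T5) we may assume that there are $b\in G\times1$ and $c\in1\times G$ of infinite order. By (T2) and (T3), we are given a tree formula over $G\times1$ with clean bases, together with a Presburger formula. For every variable $x$ add an edge $c^{\hat x}$ at the root.

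Suppose that $x$ labels an edge $g^x$ from $u$ to $u'$ with $g\ne1$. Add an edge $(gc)^{x'}$ from $u$ to a new node $w$ and require $w\in u'c^{\mathbb N}$. This forces $x'=x$. At the node $c^{\hat x}$ attach a copy of the path from the root to $u'$, with fresh variables, and equate its end with $w$. This forces $\hat x=x'$, and imposes nothing else. All other variables do not affect the tree formula.

It remains to impose the Presburger formula on the $\hat x$. For this it suffices to express $x=1$, which is immediate, and $x+y=z$, in terms of nodes $c^x,c^y,c^z$. The latter holds if and only if there are nodes
$$p\in c^yb^{\mathbb N}\cap(bc)^{\mathbb N},\qquad q\in c^x(bc)^{\mathbb N}\cap c^zb^{\mathbb N}\cap pc^{\mathbb N}.$$
Now apply (T1). ∎

**Expressing disjointness.** We use the commutator idea of [BGZ]. Let $S=\operatorname{seg}(u,d,y)$ be a segment in $H$ with a clean base, and let $a\in G$. The map $a|_S$ is the value of an exponent expression over $G\wr H$, namely $u(ad)^yad^{-y}u^{-1}$ if $d\neq1$, and $uau^{-1}$ if $d=1$. If $[a,b]\neq1$, then
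$$\bigl[a|_S,\,b|_{S'}\bigr]=[a,b]\big|_{S\cap S'} \tag{3}$$
is trivial exactly when $S\cap S'=\emptyset$.

**Proof of Theorem 3.2.** Both "if" directions follow from Proposition 4.1 and (T1)–(T3). In part 1 we use that $\Phi_G$ and $\Phi_H$ share no variables, so that they can be tested separately.

For "only if" in part 2, note that $G$ and $H$ are subgroups of $G\wr H$. This suffices unless $\delta=+$ and $G$ is non-abelian. In that case (T3) and (3) turn disjointness atoms over $H$ into equations over $G\wr H$.

For "only if" in part 1, note that $H$ and $G\times G$ are subgroups. With Lemma 5.1, this gives decidability of $\mathsf{KP}^\delta(H)$ and $\mathsf{ExpEq}^\delta(G)$. If $\delta=+$ and $G$ is non-abelian, we also need $\mathsf{KP}^\pm(H)$. It is decidable by Theorem 1.1 if $H$ is infinite, and trivially otherwise. ∎

**Finite top groups.** Theorem 3.1 allows the outermost top group to be finite. For this case we merge several equations into one. The sparse shifts below play the role of the loop words of [BGZ].

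**Lemma 5.2.** *Let $t\in B$ have infinite order, and let $S_1,\dots,S_k$ be disjoint sets, each consisting of $2k$ powers of two. If $f_1,\dots,f_k\in A^{(B)}$ have supports of size at most $2$ and*
$$\prod_{i=1}^k\prod_{s\in S_i}t^sf_it^{-s}=1,$$
*then all $f_i$ are trivial.*

*Proof.* Suppose $p\in\operatorname{supp}(f_i)$. Each of the $2k$ points $t^sp$ with $s\in S_i$ must lie in the support of another factor. So $t^sp=t^{s'}p'$ with $s'\in S_j$, $p'\in\operatorname{supp}(f_j)$ and $s'\ne s$. Then $p'\neq p$, which leaves at most $2k-1$ choices for $p'$. But $p'$ determines $s-s'\neq0$, and a non-zero difference of two powers of two determines both powers. This is a contradiction. ∎

**Proposition 5.3.** *Let $V=A\wr B$ with $A\neq1$ and $B$ infinite. If $\mathsf{KP}(V\times V)$ is decidable, so is $\mathsf{ExpEq}(V)$.*

*Proof.* By Theorem 1.1, $\mathsf{ExpEq}(A)$ and $\mathsf{KP}(B)$ are decidable. If $B$ is a torsion group, we conclude by (T5) and Theorem 3.2(2). So let $t\in B$ have infinite order, and fix $1\neq a\in A$.

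By Theorem 3.2(2) and (T5), it suffices to decide conjunctions of equations over $A$, equations over $B$ and, if $A$ is non-abelian, disjointness atoms over $B$. By (T3) and (T4), we may assume that the bases in a disjointness atom are clean, and that they are equal if they are commensurable. Two segments with the same base are disjoint exactly when neither contains the first point of the other. So we may assume that the two segments in each atom always share at most one point.

Every atom is now equivalent to $f=1$, for an exponent expression $f$ over $V$ whose values lie in $A^{(B)}$ and have support of size at most $2$. For $E=1$ over $A$ take $f=E$. For $E=1$ over $B$ take $f=[E,a]$. For a disjointness atom take (3). By Lemma 5.2, the conjunction is equivalent to a single equation $F=1$.

Rename the variable occurrences in $F$ as $x_1,\dots,x_n$, from left to right. We must still enforce certain equalities $x_i=x_j$. Let $p_0,\dots,p_{2n}$ be the prefixes of
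$$t^{x_1}(t^{-1})^{y_1}\cdots t^{x_n}(t^{-1})^{y_n}.$$
Consider the constraints $p_{2i}=p_0$ for all $i$, and $p_{2i-1}=p_{2j-1}$ for each required equality. They can be met by suitable $y_i$ exactly when the required equalities hold.

Take sets $S_r$ as in Lemma 5.2, one for each constraint. If the $r$-th constraint is $p=p'$, insert the constant $\prod_{s\in S_r}t^sat^{-s}$ after the prefix $p$, and its inverse after the prefix $p'$. Call the resulting knapsack expression $F'$. Since $\langle a\rangle$ and $\langle t\rangle$ are abelian,
$$\tau(F')=\prod_r\prod_{s\in S_r}t^sf_rt^{-s},\qquad\text{where } f_r=a|_{\{p\}}\,a^{-1}|_{\{p'\}}.$$
By Lemma 5.2, $F'=1$ holds exactly when all constraints do.

The variables $x_1,\dots,x_n$ occur once and in the same order in $F$ and $F'$. Hence $(F,F')$ can be written as one knapsack expression over $V\times V$. ∎

**Proof of Theorem 3.1.** Apply Theorem 3.2(1) successively to the products $W_i\wr(\cdots)$, starting with the sign $+$, and then apply Theorem 3.2(2) inside each block. The factor $G_j$ receives the sign $\varepsilon_j$. So conditions 1 and 2 together are equivalent to decidability of $\mathsf{KP}^+(W)$, which implies decidability of $\mathsf{KP}(W)$.

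Conversely, let $\mathsf{KP}(W)$ be decidable and write $W=W_1\wr B$. If $B$ is infinite, Theorems 1.1 and 3.2(1) show that $\mathsf{KP}^+(W)$ is decidable.

If $B$ is finite, then by hypothesis $W$ arises from a subproduct $V=A'\wr B'$, with $B'$ infinite, by one or more wreath products with non-trivial finite top groups. So $V\times V\le W$, and $\mathsf{ExpEq}(V)$ is decidable by Proposition 5.3. By Theorem 3.2(2) and (T5), so is $\mathsf{ExpEq}(W)$, and hence so is $\mathsf{KP}^+(W)$. ∎

## 6 Separating the intersection knapsack problems

**Thin sets.** Call $X\subseteq\mathbb Z^d$ *thin* if its intersection with each affine subspace of $\mathbb Q^d$ of dimension at most $3$ is finite and computable from that subspace. The moment curve
$$\Gamma=\{(m,m^2,m^3,m^4):m\in\mathbb Z\}$$
is thin, because the equation of a hyperplane becomes a non-zero polynomial in $m$.

An *avoidance formula* for $X$ has the form
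$$\exists\bar y\ \Bigl[(\bar x,\bar y)\in D\ \wedge\ \bigwedge_k\forall i,j\ \bigl((\bar x,\bar y,i,j)\in R_k\to f_k(\bar x,\bar y,i,j)\notin X\bigr)\Bigr],$$
where $D$, the $R_k$ and the $f_k$ are Presburger, and $i,j$ are single variables. These formulas are closed under conjunction.

**Lemma 6.1.** *If $X$ is thin, satisfiability of avoidance formulas for $X$ is decidable.*

*Proof.* Merge $\bar y$ into $\bar x$. After subdividing the $R_k$, we have $f_k=\ell_k(\bar x)+ip_k+jq_k$ with $\ell_k$ affine. Let $V_k$ be the rational span of $p_k$ and $q_k$. We use induction on the number of conjuncts $k$; with none, the formula is Presburger. We may treat the linear subsets making up $D$ separately, so let $D=x_0+\mathbb Nu_1+\dots+\mathbb Nu_s$.

Suppose that some $\ell_k$ is constant modulo $V_k$ on $D$. Then $f_k$ takes its values in $\ell_k(x_0)+V_k$, which meets $X$ in a computable finite set. So the $k$-th conjunct is Presburger on $D$. Absorb it into $D$ and apply the induction hypothesis.

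Otherwise we claim that the formula is satisfiable. Finitely many proper subspaces cannot cover $\mathbb N^s$. So there is $u\in\mathbb Nu_1+\dots+\mathbb Nu_s$ with $\ell_k(x_0+u)-\ell_k(x_0)\notin V_k$ for all $k$. For fixed $k$, the sets $\ell_k(x_0+mu)+V_k$ with $m\in\mathbb N$ are pairwise disjoint and lie in one affine subspace of dimension at most $3$. Only finitely many of them meet $X$. Hence $x_0+mu$ is a solution for all large $m$. ∎

**Lemma 6.2.** *Let $H_0$ be a group with the following two properties.*

- **(a)** *Every exponent equation over $H_0$ is effectively equivalent to an avoidance formula for $\Gamma$.*
- **(b)** *There is an exponent expression $E$ such that, for $v\in\mathbb N^4$, we have $E(v)\neq1$ if and only if $v\in\Gamma$.*

*Then $\mathsf{ExpEq}(H_0\times H_0)$ is decidable and $\mathsf{KP}^\pm(H_0\times H_0)$ is undecidable.*

*Proof.* A system over $H_0\times H_0$ is a system over $H_0$, so (a) and Lemma 6.1 give the first claim. By (b), exponent formulas over $H_0$ define squaring. They then define multiplication, since $(x+y)^2=x^2+2xy+y^2$. So $\mathsf{ExpEq}^\pm(H_0)$ is undecidable by Matiyasevich's theorem [Mat], and Lemma 5.1 gives the second claim. ∎

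**Families of words.** A *family* is a map $\bar x\mapsto w(\bar x)$ into words that has the form $w_1^{f_1(\bar x)}\cdots w_m^{f_m(\bar x)}$, with Presburger $f_i$, on each part of a finite Presburger partition.

Families are closed under products, inverses and substitution of words for letters. They are also closed under taking the factor $w[i,j]$ between positions $i$ and $j$, with $i,j$ as new parameters. The letter at a given position and the number of occurrences of a letter are Presburger. Over a knapsack-semilinear group, so is the condition $w(\bar x)=1$.

### 6.1 A solvable group

The following groups are variants of Hall's centre-by-metabelian groups [Hal]. Write $\xi^v$, $v\in\mathbb Z^d$, for the monomials of $\mathbb F_2[\mathbb Z^d]$. Consider the group of $3\times3$ matrices generated by the involutions $a=I+E_{12}$ and $b=I+E_{23}$, and by the matrices $\operatorname{diag}(1,\xi^v,1)$, which we identify with the vectors $v$.

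Its elements of the form $I+cE_{13}$ are central, and the quotient by all of them is metabelian. For $X\subseteq\mathbb Z^d$, let $M_X$ be the quotient by those for which the support of $c$ misses $X$. Then $M_X$ is finitely generated and has derived length at most $3$.

**Lemma 6.3.** *Exponent equations over $M_X$ are effectively equivalent to avoidance formulas for $X$. Moreover, $[a,vbv^{-1}]=1$ if and only if $v\notin X$.*

*Proof.* For a word $w$, let $p(i)\in\mathbb Z^d$ be the sum of the vectors among its first $i$ letters. Let $i$ range over the positions of $a$, and $j$ over those of $b$. Multiplying out shows that $w=1$ in $M_X$ if and only if
$$p(|w|)=0,\qquad\sum_i\xi^{-p(i)}=0,\qquad\sum_j\xi^{p(j)}=0,$$
and the support of $\sum_{i<j}\xi^{p(j)-p(i)}$ misses $X$. This gives the second claim.

For a family, $p$ is Presburger. Presburger arithmetic is effectively closed under counting the values of one variable that satisfy a formula [Sch]. So the three displayed conditions are Presburger. Counting twice modulo $2$ shows that the set $R$ of pairs $i<j$ whose value $p(j)-p(i)$ is attained by an odd number of pairs is Presburger too. The last condition says that $p(j)-p(i)\notin X$ for all $(i,j)\in R$. ∎

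Thus $M_\Gamma$ satisfies (a) and (b).

### 6.2 A finitely presented group

**A counter system.** A *move* on $\mathbb Z^9$ is a partial translation $\alpha+w\mapsto\beta+w$, where $w$ ranges over a subgroup generated by some of the unit vectors. A finite set of moves generates an equivalence relation $\sim$.

**Lemma 6.4.** *There are a finite set $\Theta$ of moves, a vector $v_*\in\mathbb Z^9$ and a partial Presburger function $\mu:\mathbb Z^9\to\mathbb Z^4$ such that $c\sim v_*$ if and only if $\mu(c)$ is defined and $\mu(c)\notin\Gamma$. Moreover, $\mu(v,0,0)=v$ for $v\in\mathbb Z^4$.*

*Proof.* Define an affine bijection $U$ of $\mathbb Z^4$ by $U(z)_k=1+\sum_{j=1}^k\binom kjz_j$. It raises the first coordinate by $1$, and $\Gamma$ is the orbit of $0$. Put $\bar z=(0,z_2,z_3,z_4)$. Let $(f_1,f_2),\dots,(f_9,f_{10})$ be the five pairs of affine maps that send $z$ to
$$(z,\,Uz),\qquad(\bar z,\,2\bar z),\qquad(\bar z+(z_k+1)e_k,\ e_2)\quad(k=2,3,4).$$

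The relations $f_{2i-1}(z)\approx f_{2i}(z)$ generate an equivalence on $\mathbb Z^4$ in which the class of $e_2$ is $\mathbb Z^4\setminus\Gamma$. Indeed, no relation joins $\Gamma$ to its complement. Conversely, a point outside $\Gamma$ is carried by a power of $U$ to a non-zero point with first coordinate $0$. We halve that point until some coordinate is odd, and then it is related to $e_2$.

Write $f_s(z)=M_sz+b_s$ and put $M_0=0$. On $\mathbb Z^9=\mathbb Z^4\times\mathbb Z^4\times\mathbb Z$ take the following moves, in which $v$ and $z$ are arbitrary:
$$\begin{aligned}
(v,z,s)&\mapsto(v+M_se_j,\ z-e_j,\ s)&&(0\le s\le10,\ 1\le j\le4),\\
(v,0,0)&\mapsto(v,0,s)&&(1\le s\le10),\\
(b_{2i-1},z,2i-1)&\mapsto(b_{2i},z,2i)&&(1\le i\le5).
\end{aligned}$$
Let $\mu(v,z,s)=v+M_sz$ for $0\le s\le10$. No move involves a point outside the domain of $\mu$.

Moves of the first two kinds preserve $\mu$ and connect each $c$ in the domain to $(\mu(c),0,0)$. Moves of the third kind change the value of $\mu$ from $f_{2i-1}(z)$ to $f_{2i}(z)$. Hence $c\sim c'$ if and only if $\mu(c)\approx\mu(c')$. Take $v_*=(e_2,0,0)$. ∎

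**The group.** Let $T=\mathbb Z^9$, now written multiplicatively. Let the move $\theta\in\Theta$ be $\alpha_\theta w\mapsto\beta_\theta w$ for $w\in T_\theta$. Define
$$\begin{aligned}
Q&=\langle T,\Theta\mid[\theta,T_\theta]=1\ (\theta\in\Theta)\rangle,& P&=\langle\Theta\rangle,\qquad P'=\langle\beta_\theta\theta\alpha_\theta^{-1}:\theta\in\Theta\rangle,\\
K&=\langle Q,b\mid[b,P]=1\rangle,& C&=\langle P',\,v_*bv_*^{-1}\rangle,\\
H_0&=\langle K,a\mid[a,C]=1\rangle.
\end{aligned}$$
The group $H_0$ arises from $T$ by HNN extensions over finitely generated subgroups. So it is finitely presented and torsion-free.

The group $Q$ is a right-angled Artin group, hence knapsack-semilinear [LZ, Theorem 3.11]. Put $\theta'=\beta_\theta\theta\alpha_\theta^{-1}$. Killing $T$ and sending each $\theta$ to $\theta$, respectively to $\theta'$, defines retractions $r:Q\to P$ and $r':Q\to P'$. So membership of $w$ in $P$ or $P'$ is the equation $w=r(w)$ or $w=r'(w)$.

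**Lemma 6.5.** *For $v\in T$ we have $v\in P'v_*P$ if and only if $v\sim v_*$. For every family $w(\bar x)$ over $Q$ one can compute a partial Presburger function $\kappa$ such that $w(\bar x)\in P'v_*P$ if and only if $\kappa(\bar x)$ is defined and $\kappa(\bar x)\notin\Gamma$.*

*Proof.* Let $v\in T$. By Britton's lemma, $\theta'v\theta^{-1}$ lies in $T$ exactly when the move $\theta$ applies to $v$, and it is then the result of the move. The same holds for inverse moves. So $v\sim v_*$ implies $v\in P'v_*P$.

Conversely, let $v=p'v_*p^{-1}$ with $p'\in P'$ and $p\in P$. Applying $r$ shows that $p$ and $p'$ are given by the same reduced word, in the letters $\theta$ and $\theta'$ respectively. If this word is non-empty, Britton's lemma gives a pinch in $p'v_*p^{-1}$, and it can only be in the middle. Removing it applies a move or an inverse move to $v_*$. Induction gives $v\sim v_*$.

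Next we claim that a word $w$ representing an element of $P'TP$ has a factorization $w=w_1w_2$, as a word, with
$$r'(w_1)^{-1}\,w\,r(w_2)^{-1}\in T. \tag{4}$$
Consider the Bass–Serre tree of $Q$, with vertex set $Q/T$ and base vertex $o=T$. The sets $P'o$ and $wPo$ are vertex sets of subtrees, and they meet because $w\in P'TP$. So the geodesic from $o$ to $wo$ contains a vertex of both, namely the median of $o$, $wo$ and any common vertex.

The prefixes of $w$ trace a walk from $o$ to $wo$, so some prefix $w_1$ sends $o$ to this vertex. Then $w_1\in P'T$ and $w_2\in TP$. Hence $r'(w_1)^{-1}w_1$ and $w_2r(w_2)^{-1}$ lie in $T$, which proves the claim.

For a family, let $c(\bar x)$ be the element (4) for the shortest suitable $w_1$, if there is one. This is a partial Presburger function, since $Q$ is knapsack-semilinear. If it is undefined, then $w(\bar x)\notin P'TP$. Otherwise $w(\bar x)\in P'c(\bar x)P$. By the first part and Lemma 6.4, we can take $\kappa=\mu\circ c$. ∎

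**Equations in the HNN extensions.** Let $L'=\langle L,a\mid[a,J]=1\rangle$ for a subgroup $J\le L$, and let $\rho:L'\to L$ be the retraction killing $a$. Its kernel is free on the conjugates $gag^{-1}$, indexed by the cosets $gJ$.

In a word $w$, give each occurrence of $a^{\pm1}$ the *label* $\rho(u)J$, where $u$ is the prefix before it. The signed labels spell the element $w\rho(w)^{-1}$ of this free group. The next lemma is a version of the main argument of [FL] that assumes no semilinearity.

**Lemma 6.6.** *Suppose that membership in $J$ is decidable. Given an exponent expression $E(\bar x)$ over $L'$, one can compute Presburger sets $D,R$ and a family $w$ over $L$ such that $E(\bar x)=1$ if and only if*
$$\rho(E(\bar x))=1\ \wedge\ \exists\bar y\,\bigl[(\bar x,\bar y)\in D\wedge\forall i\,\bigl((\bar x,\bar y,i)\in R\to w(\bar x,\bar y,i)\in J\bigr)\bigr].$$

*Proof.* By cyclic Britton reduction, conjugate every base to a word none of whose powers contains a pinch. Split all constants into letters. The word $E(\bar x)$ is now a product of a fixed number $m$ of parts, each with a freely reduced sequence of signed labels.

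The whole sequence is trivial if and only if it has a non-crossing perfect matching whose arcs join equal labels of opposite sign. No arc lies within one part, since an innermost such arc would contradict reducedness. Hence the arcs between two given parts are nested and consecutive. If we number the occurrences of $a^{\pm1}$, these arcs have the form $\{(p-k,q+k):0\le k<\ell\}$.

So the matching is described by a tuple $\bar y$ of at most $3m^2$ numbers. Let $D$ say that $\bar y$ describes a non-crossing perfect matching that joins opposite signs. Let $R$ say that $i$ is the left end of an arc, and let $w(\bar x,\bar y,i)$ be the $\rho$-image of the factor under that arc. The labels at the two ends agree exactly when $w(\bar x,\bar y,i)\in J$. ∎

Applied to $P\le Q$, Lemma 6.6 shows that $K$ is knapsack-semilinear.

Now let $\rho:K\to Q$ be the retraction killing $b$. Its kernel is free on $Q/P$. The subgroup $C$ is the semidirect product of $P'$ with the free factor generated by the cosets in $P'v_*P/P$. Thus:

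> $(\ast)$ A word $w$ lies in $C$ if and only if $\rho(w)\in P'$ and every label in the reduced form of $w\rho(w)^{-1}$ is contained in $P'v_*P$.

**Lemma 6.7.** *For a family $w(\bar x)$ over $K$ one can compute Presburger $D,R,\kappa$ such that $w(\bar x)\in C$ if and only if $\bar x\in D$ and $\kappa(\bar x,j)\notin\Gamma$ for all $j$ with $(\bar x,j)\in R$.*

*Proof.* The elements $z_j=w[0,j]\,\rho(w[0,j])^{-1}$ trace a walk in the Cayley tree of the free group $\ker\rho$. The relation $z_i=z_j$ is Presburger in $(\bar x,i,j)$, because $K$ is knapsack-semilinear.

Call $j<|w|$ *essential* if it is the last time at which the walk is at $z_j$, and the walk visits $z_j$ before it first visits $z_{j+1}$. This means that the step from $z_j$ to $z_{j+1}$ is the last traversal of an edge separating the start of the walk from its end. So the essential steps carry exactly the labels of the reduced form.

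Let $R$ be the Presburger set of pairs $(\bar x,j)$ with $j$ essential. Take $\kappa$ from Lemma 6.5 for the family $\rho(w[0,j])$. Let $D$ say that $\rho(w)\in P'$ and that $\kappa$ is defined at every essential $j$. Then $(\ast)$ gives the claim. ∎

**Proof of Theorem 3.3.** By Lemma 6.7, membership in $C$ is decidable. So Lemma 6.6 applies to $C\le K$. In the resulting formula the equation over $K$ is Presburger. Replace the membership in $C$ using Lemma 6.7. Exactly two universal variables $i,j$ remain outside the Presburger parts, so we obtain an avoidance formula for $\Gamma$. This proves (a) for $H_0$.

Let $v\in\mathbb N^4$ and $c=(v,0,0)\in T$. By Britton's lemma, $[a,cbc^{-1}]=1$ if and only if $cbc^{-1}\in C$. By $(\ast)$ and Lemmas 6.4 and 6.5, this holds if and only if $v\notin\Gamma$. This proves (b).

By Lemma 6.2, both $H_0\times H_0$ and $M_\Gamma\times M_\Gamma$ have decidable $\mathsf{ExpEq}$ and undecidable $\mathsf{KP}^\pm$. They have decidable $\mathsf{KP}^+$, since its instances are systems of exponent equations. The last assertion of the theorem follows from Theorem 1.1, because $\mathsf{ExpEq}(G)$ is decidable for abelian $G$. ∎

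## 7 Applications

**Proof of Proposition 3.4.** Let $X_1\subseteq\mathbb Z^5$ consist of all $(n,m,m^2,m^3,m^4)$ such that $0\le n\le m$ and the $n$-th Turing machine does not halt within $m$ steps. This set is thin: an affine subspace of dimension at most $3$ admits only a computable finite set of values $m$, and each of them admits finitely many $n$.

Let $X_2$ be the complement in $\mathbb Z^4$ of $\{(2^k,4^k,8^k,16^k):k\in\mathbb N\}$. Put $G_i=M_{X_i}$.

By Lemmas 6.3 and 6.1, $\mathsf{ExpEq}(G_1)$ is decidable. Avoidance formulas for $X_2$ are first-order formulas over $(\mathbb N,+,x\mapsto2^x)$, whose theory is decidable [Sem]. So $\mathsf{ExpEq}(G_2)$ is decidable as well. Theorem 3.1 and (T5) now give the two decidability claims.

The $n$-th machine halts if and only if there is $v\in\mathbb N^4$ with
$$v_1\ge n,\qquad v\notin X_2,\qquad (n,v)\notin X_1.$$
By Lemma 6.3, this is an instance of $\mathsf{ExpEq}(G_1^+,G_2^+)$. So Theorem 3.1 gives the undecidability claim. ∎

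**Proof of Corollary 3.5.** If $F$ has rank $r$, the Magnus embedding [Mag] places $F/N^{(k+1)}$ inside $\mathbb Z^r\wr(F/N^{(k)})$. Apply Theorem 3.2(1) with $\delta=+$ and use induction on $k$. ∎

**Proof of Corollary 3.6.** The problem $\mathsf{KP}^\pm(\mathsf{BS}(1,q))$ is decidable [BGZ, Section 6]. This settles the case $G=1$, and Theorem 3.2(1) settles the others. For the groups of Theorem 3.3, $\mathsf{ExpEq}^+$ is decidable, while $\mathsf{ExpEq}^\pm$ is not, since it includes $\mathsf{KP}^\pm$. ∎

## 8 Conclusion

Theorem 3.1 reduces knapsack in an iterated wreath product to problems about its factors, except when the product is a finite extension of a direct power of its first factor. Theorem 3.3 and Proposition 3.4 show that neither the signs nor the blocks can be removed from the criterion. In particular, the distinction between abelian and non-abelian $G$ in Theorem 1.1 is necessary even for finitely presented $H$.

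We do not know whether a finitely generated metabelian group, or a finitely presented solvable group, can separate $\mathsf{KP}^+$ from $\mathsf{KP}^\pm$.
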